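\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage[T1]{fontenc}
\newcommand{\td}{\mathrm{d}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[]{On the existence and topology of supersymmetric gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which four-manifolds carry a real, smooth, supersymmetric, asymptotically locally AdS solution of minimal gauged supergravity whose supersymmetric Killing field has a zero. Neither self-duality nor toric symmetry is assumed. They are precisely the manifolds obtained from a ball, a disc bundle or $T^2\times D^2$ by attaching equivariant $2$-handles whose cocore rotates faster than their core. In the toric case this is a monotonicity condition on the rod structure. The result identifies the fixed point data in the localisation formula for the action that come from real solutions, and shows that the action of such fillings of $S^3$ is unbounded below.
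\end{abstract}

\maketitle

\section{Introduction}

A supersymmetric solution of four-dimensional minimal gauged Euclidean supergravity is a Riemannian manifold $(M,g)$ with a spin$^c$ connection $A$, whose curvature $F=\td A$ satisfies $\td\star F=0$, and a non-zero spinor $\epsilon$ such that
\begin{equation}\label{eq:KSE}
\left(\nabla_a-iA_a+\tfrac12\gamma_a+\tfrac i4F_{bc}\gamma^{bc}\gamma_a\right)\epsilon=0 .
\end{equation}
The Einstein--Maxwell equations with cosmological constant $-3$ follow, and $\epsilon$ determines a Killing field $\xi$. We call the solution an \emph{instanton} if it is smooth and asymptotically locally AdS (Definition \ref{def:inst}). Throughout, $g$ and $A$ are real.

If $F$ is anti-self-dual then $g$ is self-dual Einstein and the equations are integrable \cite{DGST1,FLMS}. Calderbank and Singer constructed toric self-dual Einstein metrics on chains of spheres of self-intersection at most $-3$ \cite{CS}. Araneda, Lucietti and Rallabhandi recently characterised these among toric metrics with an ALE K\"ahler extension \cite{ALR}, and examples with only a circle symmetry are obtained in \cite{LiLiu,ChangLiu}. Without self-duality the local equations are known \cite{DGST2}, but no integrable structure has been found. To our knowledge the known instantons then all lie in explicit families, see e.g.\ \cite{MPS,TW,CFM}.

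On the other hand, Benetti Genolini, P\'erez Ipi\~na and Sparks showed that the action of any instanton is fixed by the zeros of $\xi$, which are points (nuts) and surfaces (bolts) \cite{BGIS}. Their formula assigns an action to any topology, provided a solution exists. Existence is posed as an open problem in \cite{BGIS,BGGJLS}, and Sparks asks whether it imposes simple conditions on $\xi$ \cite{Sparks}. In this paper we find a condition that is both necessary and sufficient.

Let $\theta,\varphi$ be the angles on the two factors of $D^2\times D^2$. An \emph{expanding handle} is $D^2\times D^2$ with a vector field
\begin{equation}\label{eq:handle}
\xi=\beta\,\partial_\theta+\beta'\partial_\varphi,\qquad |\beta'|>\beta>0 .
\end{equation}
It is attached along $\partial D^2\times D^2$ by an embedding that matches the vector fields.

\begin{theorem}\label{thm:main}
Let $\bar M$ be a compact connected four-manifold with boundary, and $\xi$ a vector field on $\bar M$ with at least one zero. Then $\xi$ is the supersymmetric Killing field of an instanton on the interior $M$ if and only if $(\bar M,\xi)$ is obtained by successively attaching finitely many expanding handles to one of the following:
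\begin{enumerate}
\item[(i)] the ball $B^4\subset\mathbb C^2$, with $\xi=b_1\partial_{\varphi_1}+b_2\partial_{\varphi_2}$ and $b_1,b_2>0$;
\item[(ii)] an oriented disc bundle of any degree over a closed oriented surface, with $\xi$ rotating the fibres at a constant non-zero rate;
\item[(iii)] $S^1\times S^1_\theta\times D^2_\varphi$, with $\xi=\beta\partial_\theta+\beta'\partial_\varphi$, $\beta>0$ and $\beta'\in\mathbb R$.
\end{enumerate}
In case (ii) the spinor can be given either chirality on the bolt.
\end{theorem}

In particular there is at most one bolt, and the conformal boundary is connected. For toric manifolds the condition can be read off from the rod structure.

\begin{cor}\label{cor:toric}
Let $M$ be a simply connected toric four-manifold with rod vectors $v_0,\dots,v_n$, $n\ge1$. Let $\xi$ be a torus generator, set $\beta_i=|\det(\xi,v_i)|$ and suppose $\beta_0\beta_n\ne0$. There is a toric instanton on $M$ with supersymmetric Killing field $\xi$ if and only if, for some $1\le j\le n$,
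\begin{equation}\label{eq:valley}
\beta_0>\beta_1>\dots>\beta_{j-1}\qquad\text{and}\qquad\beta_j<\beta_{j+1}<\dots<\beta_n .
\end{equation}
\end{cor}

\begin{cor}\label{cor:fill}
\begin{enumerate}
\item Every closed connected oriented three-manifold with a circle action without fixed points bounds an instanton, with $\xi$ generating the action.
\item Let $a_1,a_2>0$ with $a_1/a_2$ irrational. For every $n\geq1$ there is a toric instanton with $n$ nuts and boundary $(S^3,a_1\partial_{\varphi_1}+a_2\partial_{\varphi_2})$ whose renormalised action is
\[
I=\frac{\pi}{2G_4}\left(\frac{(a_1+a_2)^2}{4a_1a_2}-\frac{n-1}{4}\right).
\]
\end{enumerate}
\end{cor}

These results classify the pairs $(\bar M,\xi)$. We do not prescribe the boundary metric, which in Corollary \ref{cor:fill}(2) may depend on $n$, and we make no claim about complex solutions.

Necessity is proved by Morse theory, in the spirit of Frankel's work on K\"ahler manifolds \cite{Frankel}. A second bilinear of $\epsilon$ is locally the differential of a strictly subharmonic Morse--Bott function $z$, and this gives the inequality in \eqref{eq:handle}.

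Sufficiency is proved by gluing. Each expanding handle carries an explicit self-dual solution, but it cannot be attached directly: $|\epsilon|$ diverges at the conformal boundary, whereas on the handle its size is fixed by the weights. We join the two by a long neck which runs slowly through a family of charged hyperbolic black holes, along some of which $|\epsilon|$ decreases exponentially. Since the boundary data are free, unique continuation removes every obstruction to correcting the result. This last step is a form of the Lax--Malgrange approximation argument \cite{Malgrange}. The closest earlier gluing theorem that we know is the boundary connected sum of Poincar\'e--Einstein metrics due to Mazzeo and Pacard \cite{MP}.

Section \ref{sec:local} gives the local form of the solutions and the building blocks. Section \ref{sec:asym} treats the conformal boundary and the necks. Section \ref{sec:global} contains the Morse theory, the gluing theorem and the proofs of the results above.

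\section{Local form of supersymmetric solutions}\label{sec:local}

\subsection{Preliminaries}

The spinor is parallel for a connection, so it has no zeros. Let $\epsilon_\pm$ be its chiral parts and set
\[
p_\pm=2|\epsilon_\pm|^2,\qquad \xi^\flat=-i\epsilon^\dagger\gamma_{(1)}\gamma_5\epsilon,\qquad \td z=-\epsilon^\dagger\gamma_{(1)}\epsilon .
\]
The last form is closed, so $z$ is defined locally up to a constant. The Killing field $\xi$ is not identically zero, it preserves $z$ and $p_\pm$, and $|\xi|^2=|\td z|^2=p_+p_-$. These facts and the next result are from \cite[Section 3]{DGST2} and \cite[Sections 3.1--3.2]{BGIS}. We use the normalisation of \cite{BGIS}, whose radial coordinate is $1/z$ and whose complex coordinate is our $\bar w$.

\begin{prop}[\cite{DGST2,BGIS}]\label{prop:local}
Where $\xi\neq0$ there are local coordinates $z$, $w=x+iy$ on the space of orbits, with $w$ unique up to holomorphic changes, such that
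\begin{equation}\label{eq:metric}
\begin{gathered}
g=p_+p_-\,\eta^2+\frac{h}{p_+p_-},\qquad h=\td z^2+e^u|\td w|^2,\qquad\eta(\xi)=1,\\
A=\tfrac12(p_+-p_-)\eta+\tfrac14(u_x\td y-u_y\td x).
\end{gathered}
\end{equation}
The functions $f_\pm=2/p_\pm$ satisfy $f_++f_-=u_z$. With $f=f_+$ and $\Delta=\partial_x^2+\partial_y^2$,
\begin{equation}\label{eq:system}
\begin{aligned}
E_1&:=\Delta u+(e^u)_{zz}-3f(e^u)_z+3f^2e^u=0,\\
E_2&:=\Delta f+e^u(f_{zz}+3ff_z+f^3)=0,
\end{aligned}
\end{equation}
and, in the orientation $\td x\wedge\td y\wedge\td z$,
\begin{equation}\label{eq:Omega}
\td\eta=\Omega:=\tfrac14\star_h\big(f_+\td f_--f_-\td f_++f_+f_-(f_--f_+)\td z\big).
\end{equation}
Conversely, if $(u,f)$ solves \eqref{eq:system} with $f_\pm>0$, then $\Omega$ is closed and any solution $\eta$ of \eqref{eq:Omega} gives a supersymmetric solution. The almost complex structures of $\epsilon_\pm$ have fundamental forms
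\[
\omega_\pm=\td z\wedge\eta\pm(p_+p_-)^{-1}e^u\,\td x\wedge\td y ,
\]
up to overall signs.
\end{prop}

A holomorphic change of $w$ acts on $A$ and $\epsilon$ by a gauge transformation, so the converse holds globally on $\{\xi\neq0\}$.

\subsection{Changes of coordinates}

Write $f_\pm=\psi_\pm'/\psi_\pm$ and $e^u=\psi_+\psi_-$, where a prime denotes $\partial_z$. Then
\begin{equation}\label{eq:psi}
E_1=\Delta u+\psi_-\psi_+''+\psi_+\psi_-''-\psi_+'\psi_-',\qquad E_2=\Delta f_++\psi_-\psi_+''' .
\end{equation}
This has two consequences. First, $\partial_zE_1=E_2(f_+)+E_2(f_-)$, so $f_-$ satisfies the same equations as $f_+$. Exchanging $f_+$ with $f_-$ and $w$ with $\bar w$ preserves $\Omega$, $g$ and $\xi$, and exchanges the chiralities. We call the result the \emph{mirror} solution.

Second, if $\psi_\pm\partial_z$ are regarded as vector fields, \eqref{eq:psi} is covariant under M\"obius transformations of $z$. This symmetry was found in Lorentzian signature in \cite{CCKM}. In terms of $\tau=-1/z$ the transformed data are
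\begin{equation}\label{eq:tau}
e^{\tilde u}=\tau^4e^u,\qquad f_\pm=\tau^2\tilde f_\pm-2\tau .
\end{equation}
Thus \eqref{eq:system} makes sense across $z=\infty$. The metric $g$, however, is preserved only by translations of $z$.

\subsection{Nuts and bolts}

\begin{lemma}\label{lem:fixed}
At a zero of $\xi$ there are normal coordinates $r_1e^{i\varphi_1},r_2e^{i\varphi_2}$ in which
\[
\xi=b_1\partial_{\varphi_1}+b_2\partial_{\varphi_2},\qquad z=z_0+\tfrac12(b_1r_1^2+b_2r_2^2)+O(r^3),\qquad b_1+b_2=p_++p_->0 .
\]
Hence $z$ is Morse--Bott. Each bolt is a local minimum. Each nut is a local minimum or a saddle of index $2$ with $b_1>-b_2>0$, after reordering.
\end{lemma}

\begin{proof}
One of $\epsilon_\pm$ is non-zero at the point. Nearby it defines a smooth orthogonal almost complex structure $J$, and by Proposition \ref{prop:local} we may choose its sign so that $\xi=J\nabla z$. At the zero, $\nabla\xi=J\nabla^2z$ is skew, so $\nabla^2z$ commutes with $J$. Diagonalising it in a unitary basis gives the coordinates. Finally \eqref{eq:metric} gives $\Delta_gz=p_+p_-u_z=2(p_++p_-)$ on a dense set, hence everywhere.
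\end{proof}

\begin{lemma}\label{lem:extend}
Take a solution defined away from a component $C$ of $\{\xi=0\}$. Let $F^+$ be the self-dual part of $F$ in the orientation of $\omega_+$. Suppose $g,\omega_+,z,p_+$ and $F^+$ extend over $C$ in class $C^k$, $2\le k\le\infty$, with $g$ and $p_+$ positive. Then $A$ and $\epsilon$ extend in class $C^{k-1}$.
\end{lemma}

\begin{proof}
Away from $C$, the spinor $\epsilon_+$ identifies the spin$^c$ structure with the canonical one of $\omega_+$, and becomes $\sqrt{p_+/2}$ times its unit section. So $\epsilon_+$ extends, and so does $\epsilon_-=-p_+^{-1}\td z\cdot\epsilon_+$. The positive chirality part of \eqref{eq:KSE} expresses $A$ in terms of these and $F^+$.
\end{proof}

\begin{example}[Balls and handles]\label{ex:flat}
Let $g_0$ be the flat metric on $\mathbb C^2$, with K\"ahler form $\omega_0$. Take $\xi=b_1\partial_{\varphi_1}+b_2\partial_{\varphi_2}$ with $b_1b_2\ne0$ and $b=b_1+b_2>0$, and put
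\[
q=g_0(\xi,\xi),\qquad\eta_0=q^{-1}g_0(\xi,\cdot),\qquad\tau=-b^{-1}+\tfrac12(b_1r_1^2+b_2r_2^2).
\]
LeBrun's form \cite{LeBrun} of this K\"ahler metric is $g_0=q\eta_0^2+q^{-1}\tilde h$, with $\tilde h=\td\tau^2+e^{\tilde u}|\td w|^2$, where
\[
\Delta\tilde u+(e^{\tilde u})_{\tau\tau}=0,\qquad\tilde u_\tau=2b/q,\qquad\td\eta_0=\star_{\tilde h}\big(\td q^{-1}+q^{-1}\tilde u_\tau\td\tau\big).
\]
So $(\tilde u,\tilde f=0)$ solves \eqref{eq:system} in the coordinate $\tau$. On $\{\tau<0\}$, equation \eqref{eq:tau} gives $p_+=z$ and $p_-=z/W$, where $W=H/q$ and
\[
H=q-b\tau=1+\tfrac12(b_1-b_2)(b_1r_1^2-b_2r_2^2)>0 .
\]
Equation \eqref{eq:Omega} becomes $\td\eta=\star_{\tilde h}(\td W+W\tilde u_\tau\td\tau)$. Let $\alpha=\tfrac12(b_1-b_2)(r_1^2\td\varphi_1-r_2^2\td\varphi_2)$. Then $\alpha(\xi)=H-1$ and $\td\alpha$ is anti-self-dual, so $\td\alpha=\td H\wedge\eta_0-q^{-1}\star_{\tilde h}\td H$. Hence $\eta=H\eta_0-\alpha$ solves \eqref{eq:Omega}, and
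\[
\tau^2g=Hg_0-2q\,\eta_0\,\alpha+\frac qH\alpha^2,\qquad\tau^2\omega_+=H\omega_0-\td\tau\wedge\alpha .
\]
Both are smooth at the origin, and $p_+=z$ implies $F^+=0$ \cite[(3.31)]{DGST2}. By Lemma \ref{lem:extend} we have a smooth solution on $\{\tau<0\}$. This region is a ball if $b_1,b_2>0$, as in \cite{FLMS}. If $b_2<0$ it is non-compact and will serve as the handle.
\end{example}

\begin{example}[Disc bundles]\label{ex:bolt}
These are the $1/4$-BPS bolts of \cite{MPS,TW}. Let $g_\Sigma$ have constant curvature $a(1-c)$ on a closed oriented surface $\Sigma$, where $a,c>0$. For $z\ge0$ set
\[
\psi_+=z^2+2az+a,\qquad\psi_-=z(z+c),\qquad e^u|\td w|^2=\psi_+\psi_-\,g_\Sigma,\qquad f_\pm=\psi_\pm'/\psi_\pm .
\]
By \eqref{eq:psi} this solves \eqref{eq:system}, and $\Omega=\frac12(2a-c)\mathrm{vol}_\Sigma$. If $\chi=\chi(\Sigma)\neq0$, then
\[
\frac1{2\pi}\int_\Sigma\Omega=\chi\,\frac{2a-c}{2a(1-c)} .
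\]
This takes every real value, both for $c<1$ and for $c>1$. If $\chi=0$ then $c=1$ and the area is free, so again every value occurs. When the value is an integer, let $\eta$ be a connection with curvature $\Omega$ on a circle bundle. At $z=0$ we have $p_+=1$ and $|\xi|^2=2z+O(z^2)$. With $z=r^2/2$, the tensors $g$, $\omega_+$ and $F$ are therefore smooth on the associated plane bundle, and Lemma \ref{lem:extend} applies. Rescaling $\epsilon$ and taking mirrors, we obtain every case of Theorem \ref{thm:main}(ii) without handles.
\end{example}

\section{Asymptotic structures}\label{sec:asym}

\subsection{The conformal boundary}

As in \cite{BGIS}, we take $1/z$ as a defining function and require that $\xi$ has no zero at infinity.

\begin{definition}\label{def:inst}
An \emph{instanton} is a smooth supersymmetric solution on the interior $M$ of a compact connected manifold $\bar M$ with non-empty boundary, such that:
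\begin{enumerate}
\item $\xi$ is smooth on $\bar M$, and is tangent to $\partial M$ and nowhere zero there;
\item near each point of $\partial M$, the functions $\tau=-1/z$ and $w$ extend to smooth coordinates transverse to $\xi$, with $M=\{\tau<0\}$;
\item $\tilde u$, $\tilde f$ and $\eta$ are smooth up to $\partial M$.
\end{enumerate}
\end{definition}

By \eqref{eq:tau}, $p_\pm-z$ is smooth, so $\tau^2g$ is a smooth metric up to $\partial M$ and $g$ is conformally compact. Smoothness of $\tilde u,\tilde f$ also implies that of $\Omega$, since the one-form in \eqref{eq:Omega} is $\tau^2$ times a smooth form and $\star_h=\tau^{-2}\star_{\tilde h}$ on one-forms.

The following properties will be carried through an induction.

\begin{definition}\label{def:tame}
An instanton is \emph{tame} if:
\begin{enumerate}
\item $\xi$, the transverse coordinates and the solution $(\tilde u,\tilde f)$ extend to a collar beyond $\partial M$;
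\item near a bolt $\Sigma$ the orbit space is $\Sigma\times[0,s_0)$, with coordinates $w$ and $s=z-z|_\Sigma$ that are smooth on $M$, and for the solution or its mirror
\begin{equation}\label{eq:boltform}
e^u=se^\kappa,\qquad f=f_0+s\gamma,
\end{equation}
where $f_0>0$ is constant and $\kappa,\gamma$ are smooth in $(w,s)$.
\end{enumerate}
\end{definition}

The balls and disc bundles above are tame. When a torus acts, the extension in (1) is understood to be invariant.

\subsection{Cylindrical ends}

Fix $\beta>0$, $\beta'\in\mathbb R$ and a small $\delta>0$. Let
\[
\mathcal N=\mathbb R_t\times S^1_\theta\times\{\hat\zeta\in\mathbb C:|\hat\zeta|<1+2\delta\},\qquad\xi=\beta\partial_\theta+\beta'\partial_\varphi,\qquad\varphi=\arg\hat\zeta .
\]
Then $t$ and $\zeta=\hat\zeta e^{-i\beta'\theta/\beta}$ are transverse coordinates, with $\zeta$ defined up to rotation. Put $R=(1+|\zeta|^2)/(1-|\zeta|^2)$.

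\begin{definition}
A \emph{neck} is a solution of \eqref{eq:system} on $\mathcal N$ of the form
\begin{equation}\label{eq:neck}
z=z_*+\lambda(R-1),\qquad w=\mu\,\zeta\,\Phi_1,\qquad e^u=\lambda^2\mu^{-2}\Phi_2,\qquad f=\lambda^{-1}\Phi_3 .
\end{equation}
Here the $\Phi_i$ are real functions of $|\zeta|^2$, and $z_*$, $\lambda>0$, $\mu>0$ are functions of $t$ with
\begin{equation}\label{eq:ode}
\partial_tz_*=\lambda,\qquad\partial_t\lambda=k\lambda,\qquad\partial_t\mu=-\nu\mu
\end{equation}
for constants $k,\nu$. We require that $(z,w)$ are smooth transverse coordinates and the data are smooth, using \eqref{eq:tau} near $|\zeta|=1$, and that $f_\pm>0$ for $|\zeta|<1$.
\end{definition}

Translation in $t$ acts by affine maps of $z$ and $w$, so it is a symmetry of the solution of \eqref{eq:system}. The definition does not depend on $\beta,\beta'$. The function $\lambda$ measures the size of $p_\pm$.

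\begin{example}[Charged necks]\label{ex:charged}
For $-1\le k\le1$ let
\[
N=1+k(R-1),\qquad Q=R^4-N^2=(R-1)(R+1-k)(R^2+kR+1-k),
\]
so that $Q>0$ for $R>1$. Take $\lambda=e^{kt}$, $z$ as in \eqref{eq:neck}, $\arg w=\arg\zeta$ and
\[
X:=\log|w|=-(2-k)\Big(t+\int_R^\infty\frac NQ\,\td R\Big),\qquad |w|^2e^u=\frac{\lambda^2Q}{(2-k)^2},\qquad f_\pm=\frac2{\lambda R}.
\]
The coordinate vector fields are
\[
\partial_z=\frac{Q\partial_R+N\partial_t}{\lambda R^4},\qquad\partial_X=\frac{Q\,(N\partial_R-\partial_t)}{(2-k)R^4}.
\]
They give $u_z=2f$ and
\[
u_{XX}=-\frac{4(1-k)QN}{(2-k)^2R^6},\qquad2f_z+f^2=\frac{4(1-k)N}{\lambda^2R^6}.
\]
Hence $|w|^2E_1=u_{XX}+|w|^2e^u(2f_z+f^2)=0$, and $2E_2=\partial_zE_1=0$. The data are smooth at $\zeta=0$ because $(2-k)N/Q$ has residue $\frac12$ at $R=1$. They are smooth at $|\zeta|=1$ because $X$ and $Q/R^4$ are smooth in $1/R$.

For $k\neq0$ these are locally the supersymmetric charged hyperbolic black holes \cite{Nishioka}, the two signs of $k$ giving the two branches in \cite[Appendix D]{Arav}. For $k=0$ we obtain the soliton of \cite{AR}. In that case $t\mapsto t+1$ acts on $z$ by a translation and $\Omega=0$. Taking $\eta=\td\theta/\beta$, the quotient of $\{|\zeta|<1\}$ is a tame instanton on the manifold in Theorem \ref{thm:main}(iii).

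For $k=1$ we may choose $z=e^tR$, and then
\begin{equation}\label{eq:hyp}
\tau=-\frac{e^{-t}}R,\qquad w=\frac{2e^{-t}\zeta}{1+|\zeta|^2},\qquad\tilde u=0,\qquad\tilde f_\pm=0 .
\end{equation}
We call this the \emph{hyperbolic neck}.
\end{example}

\begin{example}[Self-dual necks]\label{ex:cone}
Let $\beta'=m\beta$ with $m>1$, and take $(b_1,b_2)=(m\beta,-\beta)$ in Example \ref{ex:flat}. Write $\varrho=2e^{-t}/(1+|\zeta|^2)$ and embed $\mathcal N$ equivariantly in $\mathbb C^2$ by
\[
(Z_1,Z_2)=\sqrt{\varrho/\beta}\;\big(\hat\zeta/\sqrt m,\ e^{-i\theta}\big).
\]
We may take $w$ proportional to $Z_1Z_2^m$. Then $|w|^2e^{\tilde u}=\beta^2r_1^2r_2^2$, and
\begin{equation}\label{eq:cone}
\tau+b^{-1}=-\frac{e^{-t}}R,\qquad w=\zeta\varrho^{(1+m)/2},\qquad e^{\tilde u}=\frac{\varrho^{1-m}}m,\qquad\tilde f=0 .
\end{equation}
Deleting the constant $b^{-1}$ translates $\tau$, and gives a neck with $z=e^tR$ and $k=1$. These necks depend smoothly on $m\ge1$, and $m=1$ is the hyperbolic neck. For $\beta'=-m\beta$ we replace $\hat\zeta$ by its conjugate and use the mirror solution, which exchanges $\tilde f_+$ and $\tilde f_-$ in \eqref{eq:cone}.
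\end{example}

We say that a solution is \emph{asymptotic} to a neck if, after translating $t$ and normalising $z$ and $w$ by the corresponding affine maps, the functions $(z,w,u,f)$ converge smoothly to those of the neck. Near $|\zeta|=1$ this is meant in the coordinate $\tau$.

\begin{lemma}\label{lem:ends}
\begin{enumerate}
\item Let $O\subset\partial M$ be a closed orbit of a tame instanton, with an equivariant framing in which $\xi=\beta\partial_\theta+\beta'\partial_\varphi$. Orient $\varphi$ by $w$. Then the complement of $O$ has an end asymptotic to the hyperbolic neck as $t\to+\infty$.
\item The handle is asymptotic to the self-dual neck with $m=|\beta'|/\beta$ as $t\to-\infty$.
\end{enumerate}
In both cases the error is $O(e^{-|t|})$ with all derivatives.
\end{lemma}

\begin{proof}
Near $O$ the function $z$ is single-valued, because $\xi(z)=0$. The holonomy of the flow around $O$ preserves $e^{\tilde u}|\td w|^2$, so we can choose $w$ to make it a rotation. Rescale $w$ so that $\tilde u=0$ on $O$, and define $(t,\zeta)$ by the first two equations of \eqref{eq:hyp}. Translation by $t_0$ rescales $(\tau,w)$ by $e^{t_0}$. The rescaled data are $\tilde u=O(e^{-t_0})$ and $e^{-t_0}\tilde f$. This proves (1). For (2), the same rescaling turns $b^{-1}$ in \eqref{eq:cone} into $e^{t_0}b^{-1}$.
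\end{proof}

\section{Global analysis of supersymmetric instantons}\label{sec:global}

\subsection{Handle decomposition}

\begin{prop}\label{prop:nec}
If the Killing field of an instanton has a zero, then $(\bar M,\xi)$ has the form in Theorem \ref{thm:main}. If $z$ has a local minimum, then $z$ is single-valued and has exactly one minimal nut or bolt.
\end{prop}

\begin{proof}
The field $\xi$ preserves the smooth metric $(p_++p_-)^{-2}g$ on $\bar M$, so the closure of its flow is a torus $T$. Since $T$ has a fixed point, it has dimension at most two and the closed invariant form $\td z$ vanishes on its orbits. Let $V=\nabla z$. Near $\partial M$ the function $p_++p_-$ increases along $V$, so backward trajectories stay in compact subsets of $M$.

Suppose a trajectory runs from a saddle $o$ to a saddle $o'$. As $[V,\xi]=0$, the period of $\xi$ is constant along it. Lemma \ref{lem:fixed} then gives
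\begin{equation}\label{eq:nocycle}
b_1(o)=|b_2(o')|<b_1(o').
\end{equation}
So there are no cycles of connecting trajectories.

Let $\tilde M$ be the smallest cover on which $z$ is single-valued, and let $Y$ be the quotient by $T$ of $\tilde M$ with its local minima removed. It is connected. The field $\partial_z=V/|V|^2$ induces a continuous flow on $Y$. Indeed, the stable and unstable discs of a saddle project to two arcs, which together form one trajectory, the limit of the nearby ones. Trajectories exist for all larger $z$. They exist for all smaller $z$ unless they reach a minimum.

Suppose there is a minimal nut or bolt, and let $C$ be a lift of it. The trajectories leaving $C$ form an open subset of $Y$. This subset is also closed, being swept out by a compact level set near $C$. So it is all of $Y$. Hence $C$ is the only minimum in $\tilde M$, the cover is trivial, and $z$ is proper. A neighbourhood of $C$ is of type (i) or (ii); a bolt is oriented because $\xi$ orients its normal bundle. By equivariant Morse theory \cite{Wasserman} and Lemma \ref{lem:fixed}, each remaining critical point attaches an expanding handle.

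Now suppose there is no minimum. The flow on $Y$ is then complete, so the level sets $Y_c$ are connected. Measure lengths in them with $h$. Since $u_z>0$, the downward flow shortens curves, at a rate bounded below over compact subsets of $M$. Choose a backward trajectory in $M$ that does not tend to a saddle. It accumulates at a point $o$ with $\xi(o)\neq0$. Two passages through the local level set of $o$ determine a map $\Pi:Y_c\to Y_c$, namely the downward flow followed by a deck transformation. We can arrange that $\Pi$ moves a point arbitrarily near $o$ by an arbitrarily small distance. The map $\Pi$ does not increase lengths. On a fixed ball about $o$ it contracts them by a fixed factor, which is already gained in the first part of the flow. Hence $\Pi$ has a fixed point in the concentric ball of half the radius. Every point of $Y_c$ converges to it under iteration, because the initial part of a curve joining the two is contracted at each step.

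Thus $M/T$ contains a closed trajectory which attracts all others backwards. By \eqref{eq:nocycle} it contains no saddle. The $T$-orbits over it are circles, since a two-dimensional orbit has positive $h$-length, which increases strictly with $z$. Its preimage is therefore a two-torus, and it is a hyperbolic repeller of $V$. An invariant tubular neighbourhood is the mapping torus of a rotation of $S^1\times D^2$, so it is of type (iii). Every backward trajectory in $M$ tends to this torus or to a saddle, and there are no cycles. The standard construction of a Lyapunov function \cite{Meyer}, averaged over $T$, gives an invariant Morse--Bott function whose critical set is the torus and the saddles. Each saddle again attaches an expanding handle.
\end{proof}

\subsection{Gluing theorem}

\begin{theorem}\label{thm:glue}
Let $(\bar M,\xi)$ be obtained from (i), (ii) or (iii) by attaching expanding handles. Suppose it carries a tame instanton, invariant under a torus $T$ containing the flow of $\xi$. Let $\bar M'$ be obtained by attaching a further expanding handle along a $T$-invariant closed orbit $O\subset\partial M$. Then $(\bar M',\xi)$ carries a tame $T$-invariant instanton.
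\end{theorem}

The proof occupies this subsection. If there is a bolt, we pass to the mirror if necessary so that \eqref{eq:boltform} holds.

\subsubsection*{The approximate solution}
Consider the following path of necks. It runs through Example \ref{ex:charged} from $k=1$ to $k=-1$ and back, and then through Example \ref{ex:cone} from $m=1$ to $m=|\beta'|/\beta$. Let $\ell$ be large. Traverse the path smoothly as a function of $t\in[\ell,\ell']$, with all derivatives $O(1/\ell)$, and remain stationary near the endpoints and where the two families meet. Insert the resulting $t$-dependent $\Phi_i,k,\nu$ in \eqref{eq:neck} and \eqref{eq:ode}, with $z_*=\lambda=\mu^{-1}=e^\ell$ at $t=\ell$. Pausing at $k=1$ increases $\log\lambda$ at unit rate, and pausing at $k=-1$ decreases it. We can therefore choose the pauses so that
\begin{equation}\label{eq:match}
\lambda(\ell')=e^{-\ell}.
\end{equation}

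By Lemma \ref{lem:ends}, the data near $t=\ell$ agree with those of the given instanton up to $O(e^{-\ell})$. By \eqref{eq:match}, the data near $t=\ell'$ agree to the same order with those of the handle near $t=-\ell$, after a dilation of $w$ and a \emph{translation} of $z$. Cut off the two ends and interpolate the functions $(z,w,u,f)$, using $\tau$ near $|\zeta|=1$.

We obtain a manifold $\mathcal X$ with a $T$-action, transverse coordinates and data $(u,f)$. The region bounded by $\{z=\infty\}$ is equivariantly diffeomorphic to $\bar M'$, and on its interior $z$ is defined locally up to a constant. By tameness $\mathcal X$ extends beyond this region. Fix an invariant closed domain $\mathcal D\subset\mathcal X$ with smooth boundary, containing $\bar M'$ in its interior. We take it to be $\{|\zeta|\le1+\delta\}$ along the neck and the two ends, and independent of $\ell$ elsewhere.

The data solve \eqref{eq:system} exactly away from the neck. On each bounded $t$-interval of the neck they are within $O(1/\ell)$ of a member of our compact family of necks, with all derivatives.

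\subsubsection*{Function spaces}
Keep the coordinates fixed and seek a $T$-invariant solution $(u+\dot u,f+\dot f)$. Here $\dot u$ is a function, and $\dot f\,\td z$ transforms as a one-form under M\"obius changes of $z$. Write $\Psi=(\dot u,\dot f)$. The linearisation $\mathcal L$ of \eqref{eq:system} has the scalar principal part $\Delta+e^u\partial_z^2$. Lift the transverse derivatives using an invariant horizontal distribution, and add the square of a multiple of $\xi$. This makes $\mathcal L$ an elliptic operator on $\{\xi\ne0\}$, with scalar principal part, which commutes with $T$ and is unchanged on invariant sections.

We measure $\Psi$ in $H^6$ and $(E_1,E_2)$ in $H^4$ on $\mathcal D$. Along the neck and the ends we use the normalised coordinates and take the supremum over unit $t$-intervals. The zeros of $\xi$ are treated as follows.

Near a nut, regard the punctured ball as the end of $\mathbb R\times S^3$ with coordinate $\log r$. On invariant functions $\partial_z=V/|\xi|^2$ and $e^{-u}\Delta=|\xi|^{-2}\Delta_g-\partial_z^2-u_z\partial_z$. By Lemma \ref{lem:fixed}, $r^2\partial_z$, $r^4e^{-u}\Delta$ and $r^2f_\pm$ converge to translation invariant limits on the cylinder. Hence so does $\mathcal L$, as an operator from $(\dot u,r^2\dot f)$ to $e^{-u}(r^4E_1,r^6E_2)$. A translation invariant elliptic operator of second order on $\mathbb R\times S^3$ is an isomorphism $r^\sigma H^6\to r^\sigma H^4$ for all $\sigma$ outside a discrete set \cite{LM}. Fix $\sigma\ge20$ with this property at every nut, and use these weighted spaces there.

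Near a bolt, put $\dot f=s\dot\gamma$ and $s=|\mathbf y|^2/4$ with $\mathbf y\in\mathbb R^4$. Then $s\partial_s^2+2\partial_s=\Delta_{\mathbf y}$ on radial functions, and \eqref{eq:boltform} turns \eqref{eq:system} into
\begin{equation}\label{eq:lift}
\begin{aligned}
E_1&=\Delta\kappa+\Delta_{\mathbf y}e^\kappa-3fe^\kappa(1+s\kappa_s)+3sf^2e^\kappa,\\
s^{-1}E_2&=\Delta\gamma+e^\kappa\big(\Delta_{\mathbf y}\gamma+3f(\gamma+s\gamma_s)+f^3\big).
\end{aligned}
\end{equation}
This is a smooth elliptic system on $\Sigma\times B^4$ with scalar principal part. We use the Sobolev norms of $SO(4)$-invariant functions there. Evaluating \eqref{eq:Omega} at $s=0$ with the help of $E_1=0$ gives
\begin{equation}\label{eq:flux}
\int_\Sigma\Omega=\pi f_0\chi(\Sigma)-\tfrac14\int_\Sigma\gamma e^\kappa\,\td x\wedge\td y .
\end{equation}
To preserve the degree we add the scalar equation that the last integral is unchanged. Its linearisation is included in $\mathcal L$.

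Since $H^4$ is an algebra in dimensions up to six, the equations define a smooth map $\mathcal E_\ell(\Psi)$ between these spaces. Its second derivative is bounded on the unit ball uniformly in $\ell$, and $\|\mathcal E_\ell(0)\|=O(1/\ell)$.

\subsubsection*{The linear problem}
By a \emph{piece} we mean the part $|t|\le1$ of a neck, the given instanton with the part $t>t_0$ of its end removed, or the handle with the part $t<-t_0$ removed. In each case we use $\mathcal D\subset\mathcal X$ and the norms as above. The \emph{enlarged piece} is the open region that extends one unit further in $t$ at each cut.

\begin{lemma}\label{lem:runge}
For each piece and each $\varepsilon>0$ there is a bounded linear operator $\mathcal P$, from sources supported in the piece to sections supported in the enlarged piece, such that $\|\mathcal L\mathcal PS-S\|\le\varepsilon\|S\|$ on $\mathcal D$.
\end{lemma}

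\begin{proof}
Call an invariant section a test section if it is smooth and compactly supported in the enlarged piece of $\mathcal X$, away from the nuts. Let $\mathcal H$ be the closure, in the Hilbert space of sources on $\mathcal D$, of the restrictions of test sources. It includes the scalar component if there is a bolt.

We claim that $\{\mathcal L\Psi|_{\mathcal D}\}$, with $\Psi$ a test section, is dense in $\mathcal H$. Take a continuous functional on $\mathcal H$ that annihilates this set. Composed with averaging and restriction, it gives a distribution $\Lambda$ on the enlarged piece, supported in $\mathcal D$. Away from the zeros of $\xi$ we have $\mathcal L^*\Lambda=0$, so $\Lambda$ is smooth there. That region is connected, and $\Lambda$ vanishes on its non-empty open part outside $\mathcal D$. Second order elliptic systems with real scalar principal part have the unique continuation property \cite{Aronszajn}. Hence $\Lambda$ vanishes away from the bolt.

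If there is a bolt, then $\mathcal L^*\Lambda=-c\,\mathfrak m$ on $\Sigma\times B^4$. Here $c$ is the scalar component of the functional, and $\mathfrak m\neq0$ is the linearised constraint, a smooth measure on $\Sigma\times\{0\}$. As $\mathfrak m\in H^{-3}$, ellipticity gives $\Lambda\in H^{-1}_{\rm loc}$. No non-zero element of $H^{-1}_{\rm loc}$ is supported on a submanifold of codimension four. So $\Lambda=0$ and $c=0$, which proves the claim.

Next, extend sources across $\partial\mathcal D$ and patch local elliptic parametrices. Near a nut use an exact local right inverse, which a Neumann series provides by the choice of $\sigma$. After averaging we obtain a bounded operator $\mathcal P_0$ with the required supports, such that $\mathcal L\mathcal P_0-1$ is compact with values in $\mathcal H$. By the claim, this compact operator is within $\varepsilon$ of a finite rank operator $\sum_i\langle\cdot,S_i\rangle\mathcal L\Psi_i$ with test sections $\Psi_i$. Take $\mathcal P=\mathcal P_0-\sum_i\langle\cdot,S_i\rangle\Psi_i$.
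\end{proof}

\begin{lemma}\label{lem:inverse}
For large $\ell$, the linearisation $\mathcal L_\ell$ of $\mathcal E_\ell$ at zero has a right inverse bounded independently of $\ell$.
\end{lemma}

\begin{proof}
Fix a small $\varepsilon$. The operator $\mathcal P$ of a neck has error at most $2\varepsilon$ for all data close enough to that neck. Our family of necks is compact, so finitely many such operators suffice for all data within a fixed distance of the family. Choose $t_0$ so that the two ends are within this distance for $|t|\ge t_0-3$, and apply Lemma \ref{lem:runge} to the two remaining pieces. For large $\ell$ the approximate solution is also within this distance along the whole neck.

Take a partition of unity $\chi_j(t)$ subordinate to the two large pieces and to unit translates of the neck piece, and let $\mathcal P_\ell S=\sum_j\mathcal P_j(\chi_jS)$. This is bounded independently of $\ell$. The overlap of the enlarged pieces is bounded independently of both $\varepsilon$ and $\ell$. Hence $\|\mathcal L_\ell\mathcal P_\ell-1\|\le C\varepsilon\le\frac12$, and a Neumann series finishes the proof.
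\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
By Lemma \ref{lem:inverse} and the contraction principle, for large $\ell$ there is a solution of $\mathcal E_\ell(\Psi)=0$ with $\|\Psi\|=O(1/\ell)$. By elliptic regularity it is smooth in the interior of $\mathcal D$. At the bolt it is smooth in $\mathbf y$ and radial, hence smooth in $s$. At each nut $\dot u=O(r^\sigma)$ and $\dot f=O(r^{\sigma-2})$, with the corresponding bounds on all derivatives.

The new $f_\pm$ are positive on $M'$ for large $\ell$. Near $z=\infty$ this follows from \eqref{eq:tau} and the uniform bounds on $\tilde f_\pm$. Elsewhere the old $f_\pm$ are uniformly bounded below in the normalised coordinates, and the changes $\dot f$ and $\dot u_z-\dot f$ are small.

It remains to solve \eqref{eq:Omega} on $\bar M'$ and to check smoothness at the zeros of $\xi$. Call a form \emph{basic} if it is $T$-invariant and annihilated by $\iota_\xi$. Choose an invariant one-form $\eta_1$ on $\{\xi\ne0\}\subset\bar M'$, with $\eta_1(\xi)=1$, which equals the old $\eta$ near the zeros. Then $\Omega-\td\eta_1$ is closed and basic. Near a nut it is $O(r^{\sigma-4})$, so radial integration gives a basic primitive of order $r^{\sigma-3}$. Near the bolt it is smooth in $(w,s)$ by \eqref{eq:boltform}. Its integral over $\Sigma$ vanishes by \eqref{eq:flux}, so it has a smooth basic primitive there. Add cut-offs of these primitives to $\eta_1$. Now $\Omega-\td\eta_1$ is a smooth closed basic form on $\bar M'$ which vanishes near the zeros.

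Basic cohomology is invariant under equivariant homotopy and satisfies the Mayer--Vietoris property. A handle retracts to a point and its attaching region retracts to an orbit, and both have the basic cohomology of a point. So attaching a handle does not change basic cohomology. In degree two it vanishes for (i) and (iii), and for (ii) it is detected by integration over $\Sigma$. Therefore $\Omega-\td\eta_1=\td\alpha$ with $\alpha$ smooth and basic. Taking $\eta=\eta_1+\alpha$ in Proposition \ref{prop:local} gives a solution on $\{\xi\neq0\}$ with the boundary behaviour of Definition \ref{def:inst}.

At the bolt, the old and new $|\xi|^2$ are smooth in $(w,s)$ and both equal $4s/f_0+O(s^2)$. The forms $s\eta$ and $\td s\wedge\eta$ are smooth on $M'$, and $p_+-p_-$ is constant on $\Sigma$. It follows from \eqref{eq:metric} that the new $g$, $\omega_+$ and $F$ differ from the old ones by smooth tensors, and that $g$ is positive. Lemma \ref{lem:extend} extends the solution.

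At a nut, the same quantities differ from the old ones by smooth terms involving $\alpha$ and by terms of order $r^{\sigma-4}$, whose derivatives lose one power of $r$ each. The former occur only in $g$ and $\omega_\pm$ once we arrange that $\alpha=0$ near the nut, and then they vanish. This can be arranged because $\alpha$ is closed there, hence the differential of an invariant function, which we cut off and subtract. Lemma \ref{lem:extend} or its mirror then gives a $C^{10}$ solution across the nut. In harmonic coordinates and Coulomb gauge the Einstein--Maxwell equations are elliptic, so $g$ and $A$ are smooth \cite{DK}, and so is $\epsilon$ by \eqref{eq:KSE}. The new atlas is $C^1$-compatible with the old one, so the equivariant diffeomorphism type is unchanged. The instanton is tame by construction.
\end{proof}

\subsection{Classification of smooth instantons}

\begin{proof}[Proof of Theorem \ref{thm:main}]
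Necessity is Proposition \ref{prop:nec}. Examples \ref{ex:flat}, \ref{ex:bolt} and \ref{ex:charged} give tame instantons on (i), (ii) and (iii), with either chirality in case (ii). Apply Theorem \ref{thm:glue} once for each handle, with $T$ the closure of the flow. The chirality of the bolt is not changed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:toric}]
The field $\xi$ rotates the surface over the $i$th rod with weight $\beta_i$. For a toric instanton $z$ is single-valued, invariant and proper, so it has exactly one minimal nut or bolt by Proposition \ref{prop:nec}. It is strictly monotone on each rod with $\beta_i\neq0$. Move along the axis away from the minimum. Each nut that we meet is a saddle, entered along its stable disc and left along its unstable disc. By Lemma \ref{lem:fixed} the weights increase, which is \eqref{eq:valley}.

Conversely, assume \eqref{eq:valley}. Only $\beta_{j-1}$ or $\beta_j$ can vanish, and not both. If one does, begin with the disc bundle over that rod. Otherwise begin with the ball around the corner between these two rods. Adding the other corners in order, outwards, attaches expanding handles along $T^2$-invariant orbits. Apply Theorem \ref{thm:glue} with $T=T^2$.
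\end{proof}

\begin{remark}
A sphere of self-intersection zero has $\beta_{i-1}=\beta_{i+1}$, which forces $i\in\{j-1,j\}$. So a toric manifold with two disjoint invariant spheres of self-intersection zero carries no toric instanton, for any $\xi$. On the other hand, attaching an expanding handle to $S^2\times D^2$ along a fibre gives an instanton with indefinite intersection form, unlike those of \cite{CS}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:fill}]
(1) Normalise $\xi$ to have period $2\pi$. An exceptional fibre of multiplicity $a$ has a neighbourhood $D^2_\theta\times S^1_\varphi$ with $\xi=a'\partial_\theta+a\partial_\varphi$, where we may take $0<a'<a$. Replace it by $S^1_\theta\times D^2_\varphi$. This lowers the multiplicity to $a'$, and the inverse surgery is realised by an expanding handle. After finitely many steps we reach a circle bundle, which bounds a manifold of type (ii). Now apply Theorem \ref{thm:main}.

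(2) Without bolts, and with the signed weights of Lemma \ref{lem:fixed}, the formula \cite[(1.1)]{BGIS} reads
\[
I=\frac\pi{2G_4}\sum_{\rm nuts}\frac{(b_1+b_2)^2}{4b_1b_2}.
\]
For $n=1$ take the ball. Given a rod structure satisfying \eqref{eq:valley}, let $B>B'$ be the two weights at the minimum; they are distinct and non-zero by irrationality. Insert the rod vector $v_{j-1}\pm v_j$ of weight $B-B'$ between $v_{j-1}$ and $v_j$. This leaves the boundary unchanged and preserves \eqref{eq:valley}. The minimum is replaced by a minimum with weights $(B-B',B')$ and a saddle with weights $(B,B'-B)$. They contribute
\[
\frac{B^2}{4B'(B-B')}-\frac{B'^2}{4B(B-B')}=\frac{(B+B')^2}{4BB'}-\frac14 .
\]
The construction in Corollary \ref{cor:toric} realises these data, and the result follows by induction on $n$.
\end{proof}

\end{document}
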